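\documentclass[preprint,pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Mechanical Stability of Attractive Fermi Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an attractive Fermi gas with equal spin populations, described by the two-channel model of a Feshbach resonance with a lattice cutoff, never phase separates. In any dimension, and for every density, coupling strength and nonzero temperature, the pressure is differentiable. There is thus neither a density jump nor a latent heat, not even at the superfluid transition, and the mean-field stability limit $k_F|a|\le\pi/2$ is absent. We also prove that the off-diagonal long-range order always equals the square of the spontaneous order parameter.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Feshbach resonances make it possible to give a degenerate gas of $^6$Li an arbitrarily large negative scattering length $a$. With two hyperfine states equally populated, such a gas does not collapse \cite{ohara}, and its measured equation of state on resonance shows a superfluid transition without a density jump \cite{ku}. The many-body T-matrix theory of Stoof, Bijlsma, and Houbiers \cite{sbh} had suggested otherwise. It restricts the degenerate gas to $k_F|a|\le\pi/2$, with $k_F$ the Fermi wave number, and predicts separation into a dense and a dilute phase beyond that limit.

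Ladder resummations and Monte Carlo calculations \cite{heiselberg} have since given strong evidence that the limit is an artifact. Near the critical temperature, however, the standard approximations remain unreliable on this point. The Nozi\`eres--Schmitt-Rink compressibility diverges there \cite{nsr}, and the selfconsistent T-matrix theory gives a weakly first-order transition \cite{haussmann}.

The exact results known to us do not settle the question. Lower bounds on the energy of fermions with point interactions \cite{stability} exclude a collapse, but not the coexistence of two phases. Kubo and Kishi \cite{kubo} bounded the spin susceptibility of the attractive Hubbard model, but not its compressibility. Closest to our work is the Lee-Yang theorem of Rayudu {\it et al.} \cite{rayudu} for that model in a pairing field. Such a theorem controls the system while the field is on \cite{frohlich}. Phase separation is a question about zero field, which is where the zeros accumulate in a superfluid. For the Ising model the corresponding question was answered with random currents \cite{raoufi}, for which we know no fermionic substitute.

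Here we answer it for the two-channel model \cite{twochannel}, without an expansion in any parameter. The new ingredient is that the exchange of closed-channel molecules gives pairs a strictly positive hopping amplitude over every distance. The Lee-Yang property therefore survives a weak long-range perturbation that {\it suppresses} the condensate. This forces all coexisting phases to have the same condensate density, and a correlation inequality then forces them to have the same density and entropy.

In Sec.~\ref{model} we define the model, state the results and locate the zeros of the partition function. Sec.~\ref{cond} treats the condensate and Sec.~\ref{mech} the mechanical stability. In Sec.~\ref{out} we discuss what the argument leaves open.

\section{TWO-CHANNEL FERMI GASES}
\label{model}

We place the gas on a periodic cubic lattice with $V=L^d$ sites, where $L$ is a power of two. The lattice spacing represents the range of the interaction and is set to one, so a dilute gas corresponds to a low filling. Let $c_{x\sigma}$ annihilate an atom and $\phi_x$ a bosonic molecule, and let $b_x=c_{x\downarrow}c_{x\uparrow}$. The hamiltonian is
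\begin{equation}
\label{ham}
H=H_F-U\sum_x b^\dagger_xb_x+\sum_{xy}\phi^\dagger_xE_{xy}\phi_y
-g\sum_x(\phi^\dagger_xb_x+b^\dagger_x\phi_x)-s\sum_x(\phi_x+\phi^\dagger_x)~,
\end{equation}
with $H_F=\sum_{xy\sigma}c^\dagger_{x\sigma}\xi_{xy}c_{y\sigma}-hM$ and $M=N_\uparrow-N_\downarrow$. In terms of the lattice laplacian $\Delta$ and the detuning $\nu$,
\begin{equation}
\xi=-t\Delta-\mu~,\qquad E=-t_m\Delta+E_0~,\qquad E_0=\nu-2\mu~.
\end{equation}
We assume $t,t_m,g,E_0>0$ and $U\ge0$. As shown in Sec.~\ref{zero}, the condition $E_0>0$ does not restrict the density. The source $s$ is an auxiliary field, and the gas of interest has $s=h=0$.

In three dimensions the Lippmann-Schwinger equation at zero energy gives
\begin{equation}
\frac{m}{4\pi a\hbar^2}=-\frac{1}{U+g^2/\nu}
+\int_{[-\pi,\pi]^3}\frac{d\vec k}{(2\pi)^3}\,\frac{1}{2\epsilon_{\vec k}}~,
\end{equation}
where $\epsilon_{\vec k}=2t\sum_i(1-\cos k_i)$ and $\hbar^2/2m=t$. The model thus contains every negative scattering length, the resonance itself, and the molecular side of the resonance.

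From now on we absorb $1/k_BT$ into the couplings and collect them in $\theta=(t,t_m,\mu,\nu,g,U,h)$. If $U=0$, it is kept at zero and dropped from this list. The hamiltonian is linear in $(\theta,s)$. With $Z={\rm Tr}\,e^{-H}$, the reduced pressure $P_L(\theta,s)=V^{-1}\ln Z$ is therefore convex, and so is its thermodynamic limit $p(\theta,s)$. Both are even in $s$.

Condensation can be measured by the spontaneous order parameter or by the off-diagonal order on a scale $\ell$. These are
\begin{equation}
\Phi=\frac12\frac{\partial p}{\partial s}(\theta,0+)~,\qquad
A_\ell=\frac1V\sum_x\bar\phi^\dagger_x\bar\phi_x~,
\end{equation}
respectively. Here $\bar\phi_x$ is the average of $\phi$ over the cube of side $\ell$ with a corner at $x$, and $\ell$ is also a power of two. We prove the following two statements at every $\theta$ with $h=0$.

\begin{itemize}
\item[(i)] {\it The pressure $p(\theta,0)$ is differentiable with respect to all components of $\theta$, including $h$.}
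\item[(ii)] {\it For Gibbs states with any parameters $\theta_L\to\theta$ and $s_L\to0$,}
\begin{equation}
\label{odlro}
\lim_{\ell\to\infty}\limsup_{L\to\infty}\left|\langle A_\ell\rangle-\Phi^2\right|=0~.
\end{equation}
\end{itemize}

Throughout, $C$ denotes constants that are independent of $L$ and locally uniform in $\theta$. Averages of operators at different imaginary times are time ordered, and $\langle X;Y\rangle=\langle XY\rangle-\langle X\rangle\langle Y\rangle$.

\subsection{Effective interaction}

The molecules enter Eq.~(\ref{ham}) at most quadratically and can be eliminated by Wick's theorem. Their propagator $D=(\partial_\tau+E)^{-1}$ has the periodic kernel
\begin{equation}
D(\tau)=\sum_{n\ge0}e^{-(\tau+n)E}~,\qquad 0\le\tau<1~.
\end{equation}
Its entries are nonnegative, because the off-diagonal entries of $E$ are nonpositive, and $\sum_y\int_0^1d\tau\,D_{xy}(\tau)=1/E_0$. The elimination gives
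\begin{equation}
\label{elim}
Z=\frac{e^{Vs^2/E_0}}{\det(1-e^{-E})}\,{\cal Z}(j,j)~,\qquad j=\frac{gs}{E_0}~.
\end{equation}
Here ${\cal Z}(j,j')$ is the trace over the atoms of the time-ordered exponential of
\begin{equation}
\label{action}
{\cal S}=\int_0^1d\tau\Big[-H_F+\sum_x(jb^\dagger_x+j'b_x)\Big]
+\int_0^1d\tau\int_0^1d\tau'\sum_{xy}W_{xy}(\tau-\tau')\,b^\dagger_x(\tau)b_y(\tau')~,
\end{equation}
and the effective interaction is
\begin{equation}
W_{xy}(\tau)=g^2D_{xy}(\tau)+U\delta_{xy}\delta(\tau-0^+)\ge0~.
\end{equation}
Since the atomic operators are bounded, the expansion in $W$ converges like an exponential series.

H\"older's inequality for traces implies that in any Gibbs state
\begin{equation}
\label{holder}
|\langle O_1(\tau_1)\cdots O_n(\tau_n)\rangle|\le\|O_1\|\cdots\|O_n\|~.
\end{equation}
Because $\|b_x+b^\dagger_x\|=1$, an expansion in $j$ then shows that for complex $s$
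\begin{equation}
\label{growth}
|Z(s)|\le Z(0)\exp\left[V(|s|^2+g|s|)/E_0\right]~.
\end{equation}
In an average, Wick's theorem replaces $\phi$ by $D(gb+s)$ plus a free field. For real $s$, Eq.~(\ref{holder}) therefore also gives
\begin{equation}
\label{local}
\langle\phi^\dagger_x\phi_x\rangle\le(e^{E_0}-1)^{-1}+(g+|s|)^2/E_0^2~.
\end{equation}

These bounds hold equally for an open cube of side $\ell$, in which the laplacians contain only the internal bonds. We call its pressure $P^o_\ell(\theta,s)$. Every bond contributes a nonnegative operator to $H$, so cutting the torus into cubes gives $P_L\le P^o_\ell$ for $L\ge\ell$. Closing a cube into a torus gives $P^o_\ell\le P_\ell+C/\ell$ for bounded $s$, by the Peierls-Bogoliubov inequality and Eq.~(\ref{local}). Both sequences thus converge to the same limit $p$. By convexity the convergence is locally uniform.

\subsection{Zeros of the partition function}
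\label{zeros}

We need an extension of the Lee-Yang theorem of Ref.~\cite{rayudu} to retarded interactions and to correlation functions. Our derivation combines the method of Lieb and Sokal \cite{liebsokal} with an indefinite form of the kind used in work on the sign problem \cite{sign}. Differential operators were applied to determinants in a similar way in Ref.~\cite{mss}.

Let $\Psi=(c_\uparrow,c^\dagger_\downarrow)$ be the Nambu vector with $2V$ components. Up to a constant, the square bracket in Eq.~(\ref{action}) equals $\Psi^\dagger(S\Omega+h)\Psi$, with
\begin{equation}
S=\begin{pmatrix}j&\xi\\ \xi&-j'\end{pmatrix},\qquad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
For a real vector $v$ we define $X_v=\Psi^\dagger vv^T\Omega\Psi$. This operator obeys $\|X_v\|\le|v|^2$. It also obeys $X_v^2=0$, because $v^T\Omega v=0$, so that $1+zX_v=e^{zX_v}$. If $e_x$ is the unit vector at site $x$ and $v_\pm=(e_x,\pm e_y)/\sqrt2$, then
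\begin{equation}
\label{xv}
X_{(e_x,0)}=b^\dagger_x~,\quad X_{(0,e_x)}=-b_x~,\quad
X_{v_\pm}=\frac12\Big[b^\dagger_x-b_y\mp\Big(\sum_\sigma c^\dagger_{x\sigma}c_{y\sigma}-\delta_{xy}\Big)\Big]~.
\end{equation}

Insert any finite number of factors $1+z_iX_{v_i}(\tau_i)$, possibly none, into the trace that defines ${\cal Z}$. We show that the resulting entire function has no zeros in the domain
\begin{equation}
\label{domain}
{\rm Im}\,j>|{\rm Re}\,h|~,\qquad -{\rm Im}\,j'>|{\rm Re}\,h|~,\qquad {\rm Im}\,z_i>0~.
\end{equation}

First take $W=0$. The trace is then a nonzero constant times $\det(1+{\sf T})$. The matrix ${\sf T}$ describes the evolution $\dot\psi=(S\Omega+h)\psi$ over unit time, interrupted by the maps $\exp(z_iv_iv_i^T\Omega)$. For the hermitian form $Q=i\psi^\dagger\Omega\psi$, which obeys $|Q|\le|\psi|^2$, we have
\begin{equation}
\dot Q=2(\Omega\psi)^\dagger({\rm Im}\,S)(\Omega\psi)+2({\rm Re}\,h)Q>0
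\end{equation}
whenever $\psi\ne0$. The same calculation with $S=z_iv_iv_i^T$ and $h=0$ shows that the interruptions do not decrease $Q$. Hence ${\sf T}\psi=-\psi$ is impossible and the determinant is nonzero.

To include $W$, choose the times $t_k=k/N$ with $0\le k<N$. At each of them insert the factor $\prod_x(1+y_{xk}b^\dagger_x)\prod_x(1-y'_{xk}b_x)$. The trace becomes a polynomial in $y$ and $y'$ that is affine in each variable. By Eq.~(\ref{xv}) and the previous paragraph it is {\it stable}, meaning that it is nonzero when all its variables have positive imaginary parts.

The Lieb-Sokal lemma \cite{liebsokal} states that $1-w\,\partial_y\partial_{y'}$ preserves the stability of such a polynomial if $w\ge0$. We apply this operator to every pair $(y_{xk},y'_{x'k'})$, with
\begin{equation}
w=N^{-2}g^2D_{xx'}(t_k-t_{k'})+N^{-1}U\delta_{xx'}\delta_{kk'}~,
\end{equation}
and then let $y,y'\to0$. This produces the Riemann sums for the expansion in $W$, without the terms in which a variable occurs twice. The $n$th order is bounded by $(\sum w)^n/n!$ times a constant independent of $N$ and $n$. The result therefore converges locally uniformly to the desired trace as $N\to\infty$. That trace is not identically zero, since it is positive at $j=j'=h=z_i=0$. By Hurwitz's theorem it has no zeros in the domain of Eq.~(\ref{domain}).

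Without insertions, gauge invariance makes ${\cal Z}(j,j')$ a function of $jj'$, so that ${\cal Z}(j,j)={\cal Z}(ij,-ij)$. We thus obtain
\begin{equation}
\label{ly}
{\cal Z}(j,j)\ne0\qquad{\rm for}\qquad{\rm Re}\,j>|{\rm Re}\,h|~.
\end{equation}
Apart from its piecewise continuity, the only property of $D$ used here is that its entries are nonnegative.

\section{PAIR CONDENSATE}
\label{cond}

To probe the off-diagonal order we add $\lambda VA_\ell\equiv\lambda\phi^\dagger K\phi$ to the hamiltonian. The matrix $K$ is translation invariant and has finite range. Its entries are nonnegative, its rows sum to one, and its spectrum lies in $[0,1]$. For $\lambda>-E_0$, Eqs.~(\ref{elim}) and (\ref{growth}) remain valid with $E\to E+\lambda K$ and $E_0\to E_0+\lambda$.

The perturbed pressures are convex and locally bounded in $(\theta,s,\lambda)$. For each $\ell$ we choose any subsequence of volumes along which they converge, and call the limit $p_\ell(\theta,s,\lambda)$. At $\lambda=0$ it equals $p(\theta,s)$.

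We now fix $\theta$ with $h=0$. All information about phase coexistence at this point is contained in the directional derivative
\begin{equation}
\label{q}
q_\ell(\delta,s,\lambda)=\lim_{\epsilon\downarrow0}
\frac{p_\ell(\theta+\epsilon\delta,\epsilon s,\epsilon\lambda)-p(\theta,0)}{\epsilon}~.
\end{equation}
By convexity the quotient decreases to its limit, uniformly on bounded sets, and $q_\ell$ is subadditive and positively homogeneous. We write $q(\delta,s)=q_\ell(\delta,s,0)$, so that $q(0,s)=2\Phi|s|$. We also define
\begin{equation}
\alpha^-_\ell=-q_\ell(0,0,1)~,\qquad\alpha^+_\ell=q_\ell(0,0,-1)~,
\end{equation}
which obey $0\le\alpha^-_\ell\le\alpha^+_\ell$. Since $\langle A_\ell\rangle$ is minus the $\lambda$ derivative of the pressure, convexity places its limit points along the chosen subsequence in $[\alpha^-_\ell,\alpha^+_\ell]$. This holds for any $\theta_L\to\theta$ and $s_L\to0$. The two ends of the interval require different arguments.

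\subsection{The case $\lambda<0$}

A negative $\lambda=-\kappa$ favors the condensate. Here we adapt the standard argument that long-range order implies symmetry breaking \cite{griffiths,lsy}.

For a cube $B$ of side $\ell$, let $\phi_B=\ell^{-d/2}\sum_{x\in B}\phi_x$. The operator $\phi^\dagger K\phi$ is the average of $\sum_B\phi^\dagger_B\phi_B$ over the $\ell^d$ shifts of a partition of the torus into cubes. Using convexity, and then cutting the bonds between the cubes, we find for $0<\kappa<E_0$
\begin{equation}
p_\ell(\theta,0,-\kappa)\le\ell^{-d}\ln Z_\kappa~,\qquad
Z_\kappa={\rm Tr}\exp(-H^o+\kappa\phi^\dagger_B\phi_B)~,
\end{equation}
where $H^o$ is the hamiltonian of one open cube at $s=0$.

Let $\rho(\varphi)$ be the trace of $e^{-H^o}$ over all other modes after $\phi_B$ is replaced by the complex number $\varphi$. The Berezin-Lieb inequalities \cite{lsy} state that integrating such a trace with $d^2\varphi/\pi$ gives a lower bound on the partition function. It gives an upper bound if $\phi^\dagger_B\phi_B$ is replaced by $|\varphi|^2-1$ instead of $|\varphi|^2$. Hence
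\begin{equation}
Z_\kappa\le e^{E_0}\int\frac{d^2\varphi}{\pi}\,\rho(\varphi)\,e^{\kappa|\varphi|^2}~,\qquad
\int\frac{d^2\varphi}{\pi}\,\rho(\varphi)\,e^{2\ell^{d/2}{\rm Re}(s^*\varphi)}
\le e^{\ell^dP^o_\ell(\theta,|s|)}~,
\end{equation}
where gauge invariance has removed the phase of $s$. Writing $e^{\kappa|\varphi|^2}$ as a gaussian integral over $s$ combines these bounds into
\begin{equation}
Z_\kappa\le\frac{e^{E_0}\ell^d}{\pi\kappa}\int d^2s\,
\exp\left\{\ell^d\left[P^o_\ell(\theta,|s|)-|s|^2/\kappa\right]\right\}~.
\end{equation}
Eq.~(\ref{growth}) controls large $|s|$, and Laplace's method gives
\begin{equation}
\label{kac}
\limsup_{\ell\to\infty}p_\ell(\theta,0,-\kappa)\le\max_{s\ge0}\left[p(\theta,s)-s^2/\kappa\right]~.
\end{equation}
The same bound shows that the maximum is attained at some $s\le g\kappa/(E_0-\kappa)$.

Eq.~(\ref{kac}) does not require $h=0$. We apply it at $\theta+\epsilon\delta$, with $\epsilon\kappa$ in place of $\kappa$, and use that $q_\ell$ is at most the quotient in Eq.~(\ref{q}). Rescaling $s\to\epsilon s$ and letting $\epsilon\downarrow0$, we obtain for all $\delta$ and all $\kappa>0$
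\begin{equation}
\label{block}
\limsup_{\ell\to\infty}q_\ell(\delta,0,-\kappa)\le\max_{s\ge0}\left[q(\delta,s)-s^2/\kappa\right]~.
\end{equation}
The choice $\delta=0$ gives
\begin{equation}
\label{upper}
\limsup_{\ell\to\infty}\alpha^+_\ell\le\Phi^2~.
\end{equation}

\subsection{The case $\lambda>0$}
\label{positive}

A positive $\lambda$ selects the phase with the least condensate. It also gives the molecules hopping amplitudes of the wrong sign. Nevertheless, their propagator $D_\lambda=(\partial_\tau+E+\lambda K)^{-1}$ remains nonnegative for $0\le\lambda\le\lambda_\ell$, with $\lambda_\ell>0$ independent of the volume.

To prove this, we introduce
\begin{equation}
G=(\partial_\tau+E+1)^{-1}~,\qquad R=\sum_{n\ge1}e^{-n(E+1)}~,\qquad\omega=E_0+1+2dt_m~.
\end{equation}
All matrix inequalities in this subsection are meant entry by entry. Since $\omega-(E+1)$ is $t_m$ times the adjacency matrix, we have for $0\le\tau\le1$
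\begin{equation}
e^{-\omega}\,{\bf 1}\le e^{-\tau(E+1)}\le e^{\omega}e^{-(E+1)}~.
\end{equation}
With $G(\tau)=e^{-\tau(E+1)}(1+R)$, it follows that $e^{-\omega}R\le G(\tau)\le e^\omega R$.

An entry of $e^{-(E+1)}$ at lattice distance $r$ is at least $e^{-\omega}t_m^r/r!$. Because $K$ has finite range, $K\le C_\ell e^{-(E+1)}$ with $C_\ell$ independent of $L$. Therefore $RK\le C_\ell R$ and
\begin{equation}
G(\tau)K\le C_\ell e^{2\omega}G(\tau)~.
\end{equation}
For $\lambda\le\lambda_\ell\equiv e^{-2\omega}/C_\ell$ the kernel $G-\lambda GK$ thus lies between $0$ and $G$. The total weight of $G$ is $1/(1+E_0)<1$, so the series
\begin{equation}
D_\lambda=\sum_{n\ge0}(G-\lambda GK)^nG
\end{equation}
converges and has only nonnegative terms.

Consequently Eq.~(\ref{ly}) holds for the perturbed gas, and $Z(s,\lambda)\ne0$ for ${\rm Re}\,s>0$ and $0\le\lambda\le\lambda_\ell$. For $\epsilon\le\min(1,\lambda_\ell)$ the function
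\begin{equation}
f(s)=\frac{1}{\epsilon V}\ln\frac{Z(\epsilon s,\epsilon)}{Z(0,\epsilon)}
\end{equation}
is then holomorphic in the right half plane. It obeys $f(1)\ge0$ and, by Eq.~(\ref{growth}), ${\rm Re}\,f(s)\le(|s|^2+g|s|)/E_0$. By the theorems of Borel-Carath\'eodory and Montel, the holomorphic functions with these two properties form a compact family. This family does not depend on $L$, $\epsilon$ or $\ell$.

Put $u_\ell(s)=q_\ell(0,s,1)$. Taking first $L\to\infty$ and then $\epsilon\downarrow0$, we see that $u_\ell(s)-u_\ell(0)$ extends from $s>0$ to a member of the family. The numbers $u_\ell(0)=-\alpha^-_\ell$ are bounded by Eq.~(\ref{upper}). The functions $u_\ell$ are thus holomorphic and locally bounded in the right half plane, uniformly in $\ell$.

For $s\ge\Phi$ their limit can be calculated. Summing the nonnegative operators $(\bar\phi_x-\Phi)^\dagger(\bar\phi_x-\Phi)$ over $x$ shows that $VA_\ell\ge\Phi\sum_x(\phi_x+\phi^\dagger_x)-V\Phi^2$ as an operator. Hence $p_\ell(\theta,s,\lambda)\le p(\theta,s-\lambda\Phi)+\lambda\Phi^2$, which bounds $u_\ell$ from above. Subadditivity gives $q(0,s)\le u_\ell(s)+\alpha^+_\ell$, which bounds it from below. Together,
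\begin{equation}
2\Phi s-\alpha^+_\ell\le u_\ell(s)\le2\Phi s-\Phi^2\qquad{\rm for}\quad s\ge\Phi~.
\end{equation}
By Eq.~(\ref{upper}), $u_\ell(s)\to2\Phi s-\Phi^2$ on this half line. Vitali's theorem extends the convergence to every $s>0$.

Finally, subadditivity gives $|u_\ell(s)-u_\ell(0)|\le2\Phi s$ for all $\ell$. We may therefore let $s\downarrow0$ and find $u_\ell(0)\to-\Phi^2$. With Eq.~(\ref{upper}) this means
\begin{equation}
\label{unique}
\lim_{\ell\to\infty}\alpha^-_\ell=\lim_{\ell\to\infty}\alpha^+_\ell=\Phi^2~.
\end{equation}
For each $\ell$ the subsequence of volumes can be chosen to realize the upper limit in Eq.~(\ref{odlro}), so statement (ii) is proved. In particular, a superfluid and a normal phase can never coexist.

\section{MECHANICAL STABILITY}
\label{mech}

Two phases with the same condensate density could still differ in their total density or their entropy. To exclude this, we first bound the response of the gas in the presence of the source and then remove the source.

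\subsection{The case $s>0$}

Take $\lambda=h=0$ and $j>0$. For operators $X_i=X_{v_i}(\tau_i)$ with $|v_i|\le1$, consider the polynomial
\begin{equation}
\Pi(z)=\Big\langle\prod_i(1+z_iX_i)\Big\rangle~.
\end{equation}
Its coefficients are real, because all operators involved are real in the occupation-number basis. By Eq.~(\ref{holder}) they are at most one in absolute value. Moreover, $\Pi$ is stable. This follows from Sec.~\ref{zeros} and Hurwitz's theorem, by approaching the sources $(j,j)$ through $(j+i\eta,j-i\eta)$ with $\eta\downarrow0$.

A real stable polynomial that is affine in each variable obeys $\partial_i\Pi\,\partial_k\Pi\ge\Pi\,\partial_i\partial_k\Pi$ for all real $z$ \cite{branden}. Wherever $\Pi\ne0$ we thus have
\begin{equation}
\gamma_{ik}(z)\equiv-\partial_i\partial_k\ln\Pi(z)\ge0~,\qquad
\gamma_{ik}(0)=-\langle X_i;X_k\rangle\qquad(i\ne k)~.
\end{equation}
Shifting a third variable $z_l$ by a real amount $r$ multiplies $\Pi$ by $1+r\,\partial_l\ln\Pi$. This changes $\gamma_{ik}$ into
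\begin{equation}
\gamma_{ik}+\zeta\,\partial_l\gamma_{ik}+\zeta^2\gamma_{il}\gamma_{kl}~,\qquad
\zeta=\frac{r}{1+r\,\partial_l\ln\Pi}~.
\end{equation}
Since $\zeta$ takes all real values with at most one exception, this quadratic is nonnegative everywhere. Its discriminant gives
\begin{equation}
\label{three}
|\partial_l\gamma_{ik}|\le2\sqrt{\gamma_{ik}\gamma_{il}\gamma_{kl}}
\le\sqrt{\gamma_{il}}\,(\gamma_{ik}+\gamma_{lk})~.
\end{equation}
In addition $\partial_i\gamma_{ik}=-2\gamma_{ik}\,\partial_i\ln\Pi$, because $\Pi^2\gamma_{ik}$ does not depend on $z_i$.

Now let the operators form two groups $I$ and $J$, each with one or two members, and put $\Gamma(z)=\sum_{i\in I,k\in J}\gamma_{ik}(z)$. On the cube $|z_i|\le1/10$ we have $1/2\le\Pi\le3/2$, so all $\gamma_{il}$ and $\partial_i\ln\Pi$ are bounded by numerical constants. The last two relations, used also with the groups interchanged, give $|\partial_l\Gamma|\le C\Gamma$ for every $l$. Hence $\Gamma(z)\le C\Gamma(0)$ on the cube. Integrating the mixed derivatives of $\ln\Pi$ yields
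\begin{equation}
\left|\ln\frac{\Pi(z_I,z_J)}{\Pi(z_I,0)\,\Pi(0,z_J)}\right|\le C\Gamma(0)~.
\end{equation}
The polynomial $\Pi(z_I,z_J)-\Pi(z_I,0)\Pi(0,z_J)$ is therefore bounded by $C\Gamma(0)$ on the cube, and so are its coefficients. The highest coefficient gives the correlation inequality
\begin{equation}
\label{corr}
\Big|\Big\langle\prod_{i\in I}X_i\,;\prod_{k\in J}X_k\Big\rangle\Big|
\le C\sum_{i\in I,k\in J}\gamma_{ik}(0)~.
\end{equation}

The right-hand side obeys a sum rule. Under $(j,j')\to(je^\vartheta,j'e^{-\vartheta})$ the average $\langle b_x\rangle$ is multiplied by $e^\vartheta$. Differentiating at $\vartheta=0$ gives
\begin{equation}
\label{ward}
\sum_y\int_0^1d\tau'\left[\langle b_x(\tau);b^\dagger_y(\tau')\rangle
-\langle b_x(\tau);b_y(\tau')\rangle\right]=\frac{\langle b_x\rangle}{j}~,
\end{equation}
and likewise with $b$ and $b^\dagger$ interchanged. By Eq.~(\ref{xv}), the integrand is the sum of the nonnegative quantities $\gamma_{ik}(0)$ for $X_i=-b_x$ and $X_k=b^\dagger_y$ or $-b_y$. Furthermore $X_{v_+}+X_{v_-}=b^\dagger_x-b_y$. Because every $\gamma_{ik}(0)$ is nonnegative, its value for $X_{v_\pm}$ is at most the sum of its values for $b^\dagger_x$ and $-b_y$.

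We apply these results to $\tilde P_L(\theta,j)=P_L(\theta,s)-s^2/E_0$, regarded as a function of $j=gs/E_0$. Let $\partial$ denote the derivative at fixed $j$ with respect to any component of $\theta$ other than $h$. Then
\begin{equation}
\partial^2\ln{\cal Z}=\langle\partial^2{\cal S}\rangle+\langle\partial{\cal S};\partial{\cal S}\rangle~.
\end{equation}
Since $\partial D=-D(\partial E)D$, the kernels $|\partial W|$ and $|\partial^2W|$ have total weights bounded by $C$. The first term is thus at most $CV$, by Eq.~(\ref{holder}).

By Eq.~(\ref{xv}), $\partial{\cal S}$ is a constant plus a superposition of products of one or two of the operators $b^\dagger_x$, $-b_x$ and $X_{v_\pm}$. The products that involve a given site during a time $d\tau$ have a total absolute weight of at most $C\,d\tau$. Eqs.~(\ref{corr}) and (\ref{ward}) therefore bound the second term by $CV\langle b_x\rangle/j$. The determinant in Eq.~(\ref{elim}) contributes a bounded amount per site, and we arrive at
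\begin{equation}
\label{curv}
|\partial^2\tilde P_L|\le C\left(1+\frac{\langle b_x\rangle}{j}\right)\le C\left(1+\frac1j\right)~.
\end{equation}

For the remaining direction we use Eq.~(\ref{ly}). It shows that $\tilde P_L(h)-\tilde P_L(h=0)$ is holomorphic for $|h|<j$. This function is even in $h$ by spin symmetry. Its real part is at most $|h|$, because $M$ is conserved and $\|M\|=V$. The Borel-Carath\'eodory theorem and the Schwarz lemma then give
\begin{equation}
\label{spin}
|\tilde P_L(h)-\tilde P_L(h=0)|\le C|h|^2/j\qquad{\rm for}\quad|h|\le j/2~.
\end{equation}

Since $|\partial\tilde P_L/\partial j|\le1$, we have $P_L(\theta+\epsilon\delta,\epsilon s)=\tilde P_L(\theta+\epsilon\delta,\epsilon j)+O(\epsilon^2)$, uniformly in $L$, with $j$ evaluated at $\theta$. Inserting Eqs.~(\ref{curv}) and (\ref{spin}) into Eq.~(\ref{q}), we conclude that
\begin{equation}
\label{smooth}
q(\eta e,s)+q(-\eta e,s)-2q(0,s)\le C\eta^2/j
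\end{equation}
for every coordinate direction $e$ in parameter space and $0<\eta\le j/2$.

\subsection{The case $s=0$}
\label{zero}

The bound in Eq.~(\ref{smooth}) diverges as the source is removed, so by itself it does not exclude a kink in the pressure. The result of Sec.~\ref{cond} allows us to avoid that limit. Subadditivity gives $q(\delta,0)+\kappa\alpha^-_\ell\le q_\ell(\delta,0,-\kappa)$. With Eqs.~(\ref{block}) and (\ref{unique}) this becomes
\begin{equation}
\label{last}
q(\delta,0)+\kappa\Phi^2\le\max_{s\ge0}\left[q(\delta,s)-s^2/\kappa\right]~.
\end{equation}
Subadditivity also gives $q(\delta,s)\le q(\delta,0)+2\Phi s$, which can be written as
\begin{equation}
q(\delta,s)-s^2/\kappa\le q(\delta,0)+\kappa\Phi^2-(s-\kappa\Phi)^2/\kappa~.
\end{equation}
This is compatible with Eq.~(\ref{last}) only if equality holds at $s=\kappa\Phi$. If $\Phi>0$, we can reach every $s>0$ by varying $\kappa$, and so
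\begin{equation}
\label{split}
q(\delta,s)=q(\delta,0)+2\Phi s\qquad{\rm for\ all}\quad s>0~.
\end{equation}
The same identity holds if $\Phi=0$, because $q$ is even and convex in $s$ and hence $q(\delta,s)\ge q(\delta,0)$.

We now keep $s>0$ fixed and substitute Eq.~(\ref{split}) into Eq.~(\ref{smooth}). By homogeneity,
\begin{equation}
0\le q(e,0)+q(-e,0)\le C\eta/j~.
\end{equation}
Letting $\eta\downarrow0$ shows that the left and right derivatives of $p(\theta,0)$ agree in every coordinate direction. A convex function with this property is differentiable, which proves statement (i).

The gradient of a convex function is continuous on the set where it exists. Restoring the temperature, we find that the density, the energy, the entropy and the closed-channel population are continuous functions of $T>0$ and $\mu$ at $h=0$. There is also no spontaneous spin polarization.

It remains to check that all densities occur for $E_0>0$. The density $n$ vanishes as $\mu\to-\infty$, because $p$ is nonnegative, nondecreasing and convex in $\mu$. A trial state with $\langle b_x\rangle=1/2$ and a molecular coherent state of amplitude $g/2E_0$ gives $p\ge g^2/4E_0-O(1)$. The pressure, and with it $n$, therefore diverges as $\mu\uparrow\nu/2$. By continuity $n$ takes every positive value.

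If the balanced gas at some density were a mixture of distinct phases, their densities, polarizations or energies would define different tangents to $p$ at one point with $h=0$. We have shown that this cannot happen. The free energy is thus strictly convex in $n$ at every nonzero temperature, and the gas does not phase separate for any value of $k_Fa$.

\section{DISCUSSION AND OUTLOOK}
\label{out}

We have shown that the stability condition $k_F|a|\le\pi/2$ of Ref.~\cite{sbh} can be dropped altogether for the balanced two-channel gas. The result covers the normal phase, the superfluid phase and the boundary between them. A density jump or a latent heat found for this model in an approximate theory must therefore come from the approximation.

Eq.~(\ref{curv}) also sharpens the contrast with the attractive Bose gas. There, according to Ref.~\cite{sbh}, the compressibility diverges before the pairing transition is reached. For fermions it is bounded in terms of $\langle b_x\rangle/j$, which becomes the pair susceptibility as $j\to0$, so that order of events is impossible.

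The closed channel is essential to the proof, although $g$ and $t_m$ may be arbitrarily small. In the single-channel Hubbard model the analogue of statement (ii) should not be expected in general, because at half filling an exact symmetry rotates pair order into density-wave order. Our estimates are also not uniform as the lattice spacing goes to zero. They cover every finite cutoff and every filling, however low, but not the strict zero-range limit. Equal populations are needed as well, and with unequal populations a first-order transition occurs already in BCS theory \cite{lemm}.

Finally, we have not proved that the compressibility is everywhere finite, or that $\Phi$ vanishes continuously at the critical temperature. Neither follows from the differentiability of the pressure, and the second presumably requires an infrared bound on the pair correlations. Both remain open here.

\end{document}
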